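\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

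\title[]{Non-linear Sylow Branching Coefficients at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the degrees of the irreducible constituents of the restriction to a Sylow $2$-subgroup of any irreducible character of a symmetric or alternating group. For symmetric groups, this settles the one prime excluded from the main theorem of Giannelli and Volpato \cite{GV1}.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the degrees that occur when an irreducible character of the symmetric group $\fS_n$ is restricted to a Sylow $p$-subgroup $P_n$. Write $\cP(n)$ for the set of partitions of $n$ and $\chi^\lambda$ for the irreducible character labelled by $\lambda\in\cP(n)$. The problem is to determine, for all $n$ and $k$, the set
$$\Omega_n^k=\{\lambda\in\cP(n)\ |\ (\chi^\lambda)_{P_n}\ \text{has an irreducible constituent of degree}\ p^k\}.$$

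Giannelli and Navarro \cite{GN} showed that $\Omega_n^0=\cP(n)$. For odd $p$ the problem was solved by Giannelli and Volpato \cite{GV1}. Let $l(\lambda)$ be the number of parts of $\lambda$, and call a set of the form $\cB_n(T)=\{\lambda\in\cP(n)\ |\ \lambda_1\le T,\ l(\lambda)\le T\}$ a \emph{box}. They proved that every non-empty $\Omega_n^k$ is a box, and they computed $T$. For $p\ge5$, Giannelli and Law \cite{GL2} later obtained finer information, for each irreducible character of $P_n$ separately.

Much less is known when $p=2$. It is pointed out in \cite{GV1} that $\Omega_4^1$ is not a box, that this irregularity might disappear for larger $n$, and that the key lemma of the odd case is false at this prime. The closest earlier work is a second paper of Giannelli and Volpato \cite{GV2}, which describes the \emph{hook} partitions in $\Omega_n^k$ and shows that for a hook the set of degrees has no gaps (see also the thesis \cite{Vo}). The results for $p=2$ of Law and Okitani \cite{LO}, Gustavsson and Law \cite{GuL} and Vanzi \cite{Va} concern linear constituents.

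\medskip

Here we solve the problem for $p=2$, for all $n$, all $k$ and all partitions. Since $\Omega_n^k$ is closed under conjugation, we may assume that $\lambda_1\ge l(\lambda)$. For odd primes the answer depends only on $x=n-\lambda_1$. For $p=2$ exactly one more statistic is needed, namely
$$y=x-\max\{\lambda_2,\ l(\lambda)-1\}.$$
Put $n_j=\lfloor n/2^j\rfloor$ and $N_s=n_{s+1}-n_{s+2}+n_{s+3}$, and let $r_s$ be the least integer $r\ge0$ such that $\sum_{i\ge0}\max\{n_{s+5+2i}-r,0\}\le y$. Our main result, \textbf{Theorem \ref{thm:main}}, states that for $\lambda\ne(2,2)$ and $k\ge 0$,
$$\lambda\in\Omega_n^k\quad\Longleftrightarrow\quad k\le\sum_{s\ge1}\min\left\{x,\ N_s,\ \left\lfloor\frac{x+N_s-r_s}{2}\right\rfloor\right\}.$$
Together with \cite{GV1}, this determines $\Omega_n^k$ at every prime.

In \textbf{Corollary \ref{cor:box}} we decide exactly when $\Omega_n^k$ is a box. The irregularity seen at $n=4$ is absent for $5\le n\le 63$, but it is present for every $n\ge64$. \textbf{Corollary \ref{cor:top}} identifies the characters having constituents of all possible degrees and shows that almost all characters do. Finally, in \textbf{Theorem \ref{thm:alt}} we prove that the same formula gives the degrees for the alternating group $\fA_n$, when $n\ge6$.

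\begin{remark}
Inducing $\phi\times\psi$ from the base group of $P_{2^t}$ gives an irreducible character only if $\phi\ne\psi$. For odd primes one can always arrange the analogous condition. For $p=2$ there are critical values of $x$, the numbers $N_s$, at which as few as three characters are optimal. These three have to be combined with one another at every level of the wreath product, and this is the source of the term $r_s$.

We use some ideas from earlier work. The statistic $w$ of Definition \ref{def:wv} is the counterpart for $p=2$ of a tree statistic in \cite{GL2}. Deleting a longest first row from a plethysm, as we do in Lemma \ref{lem:lead}, is a known device; see \cite[Theorem 1.1]{dBPW}. Carrying three characters through an induction is how the largest character degree of $P_n$ is found in \cite{GV2}.
\end{remark}

\section{Notation and Background}

From now on $p=2$. We write $[a,b]$ for the set of integers $c$ with $a\le c\le b$, and $(a)_+=\max\{a,0\}$. We let $\Bin(n)$ be the set of exponents in the binary expansion of $n$. The numbers $n_j=\lfloor n/2^j\rfloor$ then satisfy
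\begin{equation}\label{eq:add}
n_j=\sum_{t\in\Bin(n)}\lfloor 2^{t-j}\rfloor .
\end{equation}
For $\lambda\in\cP(n)$ we put $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$ and
$$x(\lambda)=n-\lambda_1,\qquad y_-(\lambda)=x(\lambda)-\lambda_2,\qquad y_+(\lambda)=x(\lambda)-l(\bar\lambda),$$
and we let $y(\lambda)=\min\{y_-(\lambda),y_+(\lambda)\}$. We call $\lambda$ \emph{wide} if $\lambda_1\ge l(\lambda)$.

By a \emph{constituent of $\lambda$} we mean an irreducible constituent of $(\chi^\lambda)_{P_n}$. For $\theta\in\Irr(P_n)$ we define $d(\theta)$ by $\theta(1)=2^{d(\theta)}$, and we let $\partial(\lambda)$ be the largest value of $d$ on the constituents of $\lambda$. The constituents of the conjugate partition $\lambda'$ are those of $\lambda$ multiplied by the sign character, so they have the same degrees.

\subsection{Wreath products and Sylow subgroups}
The facts below can be found in \cite[Chapter 4]{JK}. We have $P_n=\prod_{t\in\Bin(n)}P_{2^t}$, and $P_{2^t}=P_{2^{t-1}}\wr C_2$ for $t\ge1$. Let $\cI_t=\Irr(P_{2^t})$ and let $\one_t\in\cI_t$ be the trivial character. For $t\ge1$, the elements of $\cI_t$ are listed without repetition as follows.
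\begin{itemize}
\item[(i)] For each unordered pair of distinct $\phi,\psi\in\cI_{t-1}$, the character $\phi\vee\psi$ induced from $\phi\times\psi$. Its \emph{halves} are $\phi$ and $\psi$, and $d(\phi\vee\psi)=d(\phi)+d(\psi)+1$.
\item[(ii)] For each $\phi\in\cI_{t-1}$, the two extensions $\phi^+$ and $\phi^-$ of $\phi\times\phi$. In $\phi^+$ the generator of $C_2$ swaps the tensor factors, and $\phi^-$ is the twist of $\phi^+$ by the non-trivial character of $C_2$. Both \emph{halves} of $\phi^\pm$ equal $\phi$, and $d(\phi^\pm)=2d(\phi)$.
\end{itemize}
Every $\theta\in\Irr(P_n)$ is an outer product of \emph{factors} $\theta_t\in\cI_t$, for $t\in\Bin(n)$.

\subsection{The Littlewood--Richardson coefficients}
We follow \cite[Chapter I]{Mac}. Let $\sch_\lambda$ denote a Schur function, let $\hh_2=\sch_{(2)}$ and $\ee_2=\sch_{(1,1)}$, and write $\sch_\mu\sch_\nu=\sum_\lambda c^\lambda_{\mu\nu}\sch_\lambda$. We use Pieri's rule and two further standard facts.
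\begin{itemize}
\item[(LR1)] If $c^\lambda_{\mu\nu}\ne0$ then $\lambda$ contains $\mu$ and $\nu$, it is dominated by $\mu+\nu$, and $l(\lambda)\le l(\mu)+l(\nu)$.
\item[(LR2)] If $\mu\subseteq\lambda$ and $\nu$ lists the row lengths of $\lambda/\mu$ in decreasing order, then $c^\lambda_{\mu\nu}\ne0$.
\end{itemize}

\begin{lemma}[{\cite[Proposition 3.3]{GL1}}]\label{lem:star}
Let $m/2<T\le m$ and $m'/2<T'\le m'$ be integers. For every $\lambda\in\cB_{m+m'}(T+T')$ there are $\mu\in\cB_m(T)$ and $\nu\in\cB_{m'}(T')$ with $c^\lambda_{\mu\nu}\ne0$.
\end{lemma}

For $\theta\in\Irr(P_n)$ let $F(\theta)$ be the Frobenius characteristic of $\theta^{\fS_n}$. Thus $\theta$ is a constituent of $\lambda$ if and only if $\sch_\lambda$ occurs in $F(\theta)$. With square brackets denoting plethysm,
\begin{equation}\label{eq:F}
\begin{gathered}
F(\theta)=\prod_{t\in\Bin(n)}F(\theta_t),\qquad F(\phi\vee\psi)=F(\phi)F(\psi),\\
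F(\phi^+)=\hh_2[F(\phi)],\qquad F(\phi^-)=\ee_2[F(\phi)].
\end{gathered}
\end{equation}
In particular $F(\phi^+)+F(\phi^-)=F(\phi)^2$. So if a constituent of $\lambda\in\cP(2^t)$ has halves $\phi$ and $\psi$, then these are constituents of partitions $\mu$ and $\nu$ with $c^\lambda_{\mu\nu}\ne0$. Conversely, if $c^\lambda_{\mu\nu}\ne0$ and $\phi\ne\psi$ are constituents of $\mu,\nu\in\cP(2^{t-1})$ respectively, then $\phi\vee\psi$ is a constituent of $\lambda$.

\subsection{Linear constituents}
We collect the known results that we need. Parts (iii) and (iv) are used only for alternating groups.

\begin{theorem}\label{thm:known}
Let $t\ge 0$ and $\lambda\in\cP(2^t)$.
\begin{itemize}
\item[(i)] $\lambda$ has a linear constituent. If $\lambda$ is not a hook, then it has at least two distinct ones.
\item[(ii)] If $\lambda$ is a hook other than $(2^t)$ and $(1^{2^t})$, then it has a constituent of degree $2$.
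\item[(iii)] Distinct hooks of size $2^t$ have no linear constituent in common.
\item[(iv)] If $t\ge3$ and $\lambda$ is not a hook, then $\lambda$ has at least three distinct linear constituents, unless it is one of $(2^{t-1},2,1^{2^{t-1}-2})$, $(5,3)$, $(3,3,2)$, $(2^3,1^2)$.
\end{itemize}
\end{theorem}

Part (i) follows from \cite[Theorem A]{GN}, since $\chi^\lambda(1)$ is odd exactly when $\lambda$ is a hook \cite[Lemma 3.1]{G}. Part (ii) is proved in \cite[Section 5]{GV2}, and (iii) follows from \cite[Theorem 1.1]{G}. Part (iv) follows from (i) and \cite[Theorem 1.1]{GuL}.

\section{Preliminary results}

We first reduce our problem to the computation of $\partial(\lambda)$.

\begin{proposition}\label{prop:interval}
Every $\lambda\in\cP(n)$ has a constituent of degree $2^k$ for each $k\in[0,\partial(\lambda)]$.
\end{proposition}
\begin{proof}
Suppose first that $n=2^t$. We use induction on $t$. By Theorem \ref{thm:known}(i) we may assume that $1\le k<\partial(\lambda)$. Then $t\ge3$, since $P_4$ has order $8$.

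Let $k=1$. Hooks are covered by Theorem \ref{thm:known}(ii). If $\lambda$ is not a hook, choose a non-hook $\mu\subseteq\lambda$ of size $2^{t-1}$ and a partition $\nu$ with $c^\lambda_{\mu\nu}\ne0$. By Theorem \ref{thm:known}(i) these have linear constituents $\phi\ne\psi$, and $\phi\vee\psi$ has degree $2$.

Let $k\ge2$. The halves of a constituent of largest degree provide $\mu,\nu\in\cP(2^{t-1})$ with $c^\lambda_{\mu\nu}\ne0$ and $1\le k-1<\partial(\mu)+\partial(\nu)$. Write $k-1=i+j$ with $i\in[0,\partial(\mu)]$ and $j\in[0,\partial(\nu)]$. If $i=j$, then both are positive and one is below its upper bound, so we can raise that one by $1$ and lower the other by $1$. Hence we may take $i\ne j$. By induction $\mu$ and $\nu$ have constituents $\phi$ and $\psi$ with $d(\phi)=i$ and $d(\psi)=j$, and then $d(\phi\vee\psi)=k$.

For arbitrary $n$, by \eqref{eq:F} there are $\mu^t\in\cP(2^t)$, for $t\in\Bin(n)$, such that $\sch_\lambda$ occurs in $\prod_t\sch_{\mu^t}$ and $\partial(\lambda)=\sum_t\partial(\mu^t)$. It suffices to apply the first case to each $\mu^t$.
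\end{proof}

For $a,b\ge0$ let $\cR_m(a,b)$ be the set of $\mu\in\cP(m)$ with $\mu_1\le m-a$ and $l(\mu)\le m-b$. Conjugation of partitions interchanges $a$ and $b$.

\begin{lemma}\label{lem:strip}
Let $\mu\in\cR_m(a,b)$.
\begin{itemize}
\item[(i)] If $a\ge1$ and $m\ge\max\{2a+1,2b+3\}$, then $\sch_\mu$ occurs in $\ee_2\sch_\nu$ for some $\nu\in\cR_{m-2}(a-1,b)$.
\item[(ii)] If $m>2a+2b$, then $\sch_\mu$ occurs in $\ee_2^a\,\hh_2^b\,\sch_1^{m-2a-2b}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) As $a\ge1$, the partition $\mu$ has at least two rows. We must remove two cells from different rows so that the resulting partition $\nu$ satisfies $\nu_1\le m-a-1$ and has at least $b$ cells outside its first column.

If $\mu_1=m-a$, then $\mu_2\le a<\mu_1$, and we shorten the first row and the last row. The first row of $\nu$ has $m-a-2\ge b$ cells outside the first column.

If $\mu_1<m-a$, we shorten the last two rows. If both had length $1$, the number of cells outside the first column is unchanged. Otherwise every non-empty row of $\nu$ has length at least $2$ in $\mu$, so $l(\nu)\le\lfloor m/2\rfloor\le m-2-b$.

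(ii) We use induction on $a+b$, the case $a=b=0$ being clear. After conjugating we may assume that $a\ge1$. Then (i) applies, and the inductive hypothesis applies to $\nu$.
\end{proof}

Next we attach to $\theta\in\Irr(P_n)$ statistics that correspond to $x$ and $y_\pm$.

\begin{definition}\label{def:wv}
Let $\eps\in\{+,-\}$. Set $w(\one_0)=v_\eps(\one_0)=0$. For $t\ge1$ and $\theta\in\cI_t$, each of $w(\theta)$ and $v_\eps(\theta)$ is the sum of its values on the two halves of $\theta$, with the following exceptions:
$$w(\one_{t-1}^-)=1,\qquad\text{and}\qquad v_\eps(\phi^\eps)=1\ \text{ whenever }w(\phi)=1.$$
For $\theta\in\Irr(P_n)$ we define $w(\theta)$ and $v_\eps(\theta)$ by summing over the factors. We call $w(\theta)$ the \emph{weight} of $\theta$.
\end{definition}

Only the trivial character has weight $0$. The elements of weight $1$ in $\cI_t$ are $\one_{t-1}^-$ and the characters $\one_{t-1}\vee\phi$ with $w(\phi)=1$. So there are $t$ of them, one for each value of $d$ in $[0,t-1]$, and $v_\pm$ vanishes on them. We write $u_t$ for the one with $d=t-1$ (for $t\geq 1$) and $u_t'$ for the one with $d=t-2$ (for $t\geq 2$). Note that $u_{t+1}=\one_t\vee u_t$.

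Single out one variable $z$ and regard a symmetric function as a polynomial in $z$, with coefficients symmetric in the other variables. The leading term of $\sch_\lambda$ is $z^{\lambda_1}\sch_{\bar\lambda}$. We let $G(\theta)$ be the leading coefficient of $F(\theta)$. By \eqref{eq:F},
\begin{equation}\label{eq:G}
G(\theta)=\prod_{t\in\Bin(n)}G(\theta_t)\qquad\text{and}\qquad G(\phi\vee\psi)=G(\phi)G(\psi).
\end{equation}

\begin{lemma}\label{lem:lead}
Let $\theta\in\Irr(P_n)$ and $\lambda\in\cP(n)$.
\begin{itemize}
\item[(i)] If $\theta$ is a constituent of $\lambda$, then $w(\theta)\le x(\lambda)$.
\item[(ii)] If $w(\theta)=x(\lambda)$, then $\theta$ is a constituent of $\lambda$ if and only if $\sch_{\bar\lambda}$ occurs in $G(\theta)$.
\item[(iii)] If $\phi\in\cI_t$ has weight $1$, then $G(\phi)=\sch_1$, $G(\phi^+)=\hh_2$ and $G(\phi^-)=\ee_2$.
\end{itemize}
\end{lemma}
\begin{proof}
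Since $F(\theta)$ is Schur positive, (i) and (ii) follow once we know that it has degree $n-w(\theta)$ in $z$. This property is preserved by the products in \eqref{eq:F}. By induction it is enough to pass from $\phi\in\cI_t$ to $\phi^\pm$. Put $F=F(\phi)$ and $m=2^t$. Then $F(\phi^\pm)=\frac12(F^2\pm F^{(2)})$, where $F^{(2)}$ is obtained from $F$ by squaring every variable.

If $\phi\ne\one_t$, then $G(\phi)$ is Schur positive of positive degree. So $\hh_2[G(\phi)]$ and $\ee_2[G(\phi)]$ are non-zero, and they are the leading coefficients of $F(\phi^+)$ and $F(\phi^-)$, in degree $2m-2w(\phi)$.

If $\phi=\one_t$, then $F=z^m+z^{m-1}\sch_1+\cdots$, because $P_m$ is transitive. So $F(\phi^+)$ and $F(\phi^-)$ have leading terms $z^{2m}$ and $z^{2m-1}\sch_1$.

This proves (i) and (ii). Together with \eqref{eq:G}, the same computations give (iii).
\end{proof}

\begin{lemma}\label{lem:second}
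If $\theta$ is a constituent of $\lambda$, then $w(\theta)+v_\eps(\theta)\le x(\lambda)+y_\eps(\lambda)$ for both signs $\eps$.
\end{lemma}
\begin{proof}
Put $f_\eps=x+y_\eps$. We claim that $f_\eps(\lambda)\ge f_\eps(\mu)+f_\eps(\nu)$ whenever $\mu,\nu$ are non-empty and $c^\lambda_{\mu\nu}\ne0$. For $f_-(\lambda)=2|\lambda|-\lambda_1-(\lambda_1+\lambda_2)$ this follows from (LR1). Consider $f_+(\lambda)=2x(\lambda)-l(\bar\lambda)$. By (LR1) we have $x(\lambda)\ge x(\mu)+x(\nu)$ and $l(\bar\lambda)\le l(\bar\mu)+l(\bar\nu)+1$, which is enough if the first inequality is strict. If it is an equality, comparing leading coefficients shows that $\sch_{\bar\lambda}$ occurs in $\sch_{\bar\mu}\sch_{\bar\nu}$. Then $l(\bar\lambda)\le l(\bar\mu)+l(\bar\nu)$, and the claim follows.

We now use induction on $n$, the case $n=1$ being trivial. By the claim and \eqref{eq:F}, only the two exceptions in Definition \ref{def:wv} need attention. If $\theta=\one_{t-1}^-$, then $v_\eps(\theta)=0$ and Lemma \ref{lem:lead}(i) suffices. If $\theta=\phi^\eps$ with $w(\phi)=1$, we must show that $f_\eps(\lambda)\ge3$. This is clear if $x(\lambda)\ge3$. Otherwise Lemma \ref{lem:lead} gives $\bar\lambda=(2)$ for $\eps=+$ and $\bar\lambda=(1,1)$ for $\eps=-$. In both cases $x(\lambda)=2$ and $y_\eps(\lambda)=1$.
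\end{proof}

We end the section with the numerical functions that appear in the main theorem.

\begin{definition}\label{def:Phi}
For integers $s\ge1$ and $r,x,y\ge0$ let
\begin{gather*}
N_s=n_{s+1}-n_{s+2}+n_{s+3},\qquad Y_s(n;r)=\sum_{i\ge0}(n_{s+5+2i}-r)_+,\\
r_s(y)=\min\{r\ge0\ |\ Y_s(n;r)\le y\},\\
m_s(x,y)=\min\left\{x,\ N_s,\ \left\lfloor\frac{x+N_s-r_s(y)}2\right\rfloor\right\},\qquad
\Phi_n(x,y)=\sum_{s\ge1}m_s(x,y).
\end{gather*}
For $s\ge0$ let $K_s(n)=\sum_{j>s}N_j=n_{s+2}+\sum_{j\ge s+4}n_j$, and put $\alpha_n=K_0(n)$.
\end{definition}

The largest character degree of $P_n$ is $2^{\alpha_n}$. This is shown in \cite{GV2}, and it also follows from our arguments. From $n_j\ge2n_{j+1}$ and the definitions we get
\begin{equation}\label{eq:window}
n_{s+2}+n_{s+3}\le N_s\le n_{s+1}-n_{s+3},\qquad r_s(y)\le r_s(0)=n_{s+5}.
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $x,y,w,v$ be non-negative integers.
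\begin{itemize}
\item[(i)] We have $m_s(x,y)=x$ if $x\le n_{s+2}$, and $m_s(x,y)=N_s$ if $x\ge n_{s+1}$. In particular $\Phi_n(x,y)=\alpha_n$ if $x\ge n_2$.
\item[(ii)] If $s\ge1$ is least with $n_{s+2}\le x$, then $\Phi_n(x,y)=(s-1)x+m_s(x,y)+K_s(n)$.
\item[(iii)] If $w\le x$ and $w+v\le x+y$, then $\Phi_n(w,v)\le\Phi_n(x,y)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:window} we have $n_{s+2}\le N_s-r_s(y)$ and $N_s+r_s(y)\le n_{s+1}$. This gives (i), and (ii) follows from (i). The function $r\mapsto Y_s(n;r)$ decreases strictly until it reaches $0$, so $r_s(y)-1\le r_s(y+1)\le r_s(y)$. In the situation of (iii) we deduce that $r_s(v)\ge r_s(y+x-w)\ge r_s(y)-(x-w)$. Hence $m_s(w,v)\le m_s(x,y)$ for every $s$.
\end{proof}

\begin{definition}
For $\theta\in\Irr(P_n)$ and $s\ge0$ let $E_s(\theta)=s\,w(\theta)+K_s(n)-d(\theta)$. For $s\ge1$, the \emph{$s$-type} of $\theta$ is the pair $(E_{s-1}(\theta),E_s(\theta))$, and $\Delta_s(\theta)$ is the sum of its two entries.
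\end{definition}

By \eqref{eq:add}, $E_s(\theta)$ is the sum of the values of $E_s$ on the factors of $\theta$. If we write $d(\theta)=(s-1)w(\theta)+m+K_s(n)$, then
\begin{equation}\label{eq:type}
\text{the $s$-type of $\theta$ is }(N_s-m,\ w(\theta)-m).
\end{equation}

\section{The prime power case}

In this section we find the least possible value of $v_\eps$ on the characters in $\cI_t$ of a given $s$-type, in the range that we need. We then treat partitions whose first row and first column are short.

For $t\ge1$ and $s\geq 0$, the number $\kappa=K_s(2^t)-2K_s(2^{t-1})$ equals $1$ if $t=s+2$ or $t\ge s+4$, and equals $0$ otherwise. Thus $K_s(2^t)=0$ for $t\le s+1$, and $K_s(2^t)=1,2,5$ for $t=s+2,s+3,s+4$. For distinct $\phi,\psi\in\cI_{t-1}$ we have
\begin{equation}\label{eq:rec}
E_s(\phi\vee\psi)=E_s(\phi)+E_s(\psi)+\kappa-1,\qquad E_s(\phi^\pm)\ge2E_s(\phi)+\kappa .
\end{equation}
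In particular, if $s\ge1$ and $t\ge s+4$, then the $s$-type of $\phi\vee\psi$ is the sum of the $s$-types of $\phi$ and $\psi$, while $\Delta_s(\phi^\pm)\ge2\Delta_s(\phi)+2$.

\begin{lemma}\label{lem:E}
Let $s,t\ge0$. Then $E_s\ge0$ on $\cI_t$, and the only zero of $E_s$ on $\cI_{s+2}$ is $u_{s+2}$.
\end{lemma}
\begin{proof}
We first show that for $t\ge1$ and $\theta\in\cI_t$ we have $d(\theta)\le(t-1)w(\theta)$, with equality exactly for $\one_t$ and $u_t$. We know this when $w(\theta)\le1$, which covers $t=1$. If $w(\theta)\ge2$, induction gives $d(\theta)\le(t-2)w(\theta)+1<(t-1)w(\theta)$.

So $E_s\ge0$ on $\cI_t$ for $t\le s+1$, and its zeros on $\cI_{s+1}$ are $\one_{s+1}$ and $u_{s+1}$. By \eqref{eq:rec}, $E_s\ge0$ on $\cI_{s+2}$, with unique zero $\one_{s+1}\vee u_{s+1}=u_{s+2}$. Therefore $E_s(\phi)+E_s(\psi)\ge1$ for distinct $\phi,\psi\in\cI_{s+2}$, and \eqref{eq:rec} gives $E_s\ge0$ on $\cI_{s+3}$. For larger $t$ we have $\kappa=1$ and we conclude by induction.
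\end{proof}

\begin{definition}
A character $\theta\in\Irr(P_n)$ is \emph{plain} if $G(\theta)=\ee_2^{v_-(\theta)}\hh_2^{v_+(\theta)}\sch_1^{c}$ for some $c\ge0$. Necessarily $c=w(\theta)-2v_-(\theta)-2v_+(\theta)$. A plain character is \emph{good} if it is trivial or $c>0$.
\end{definition}

By Lemma \ref{lem:lead}(iii), if $\phi\in\cI_t$ has weight $1$, then $\phi$ is good and $\phi^\pm$ is plain. By \eqref{eq:G}, if $\phi\neq\psi$ are plain and one of them is good and non-trivial, then $\phi\vee\psi$ is good. A character of $P_n$ whose factors are good is also good.

\begin{lemma}\label{lem:three}
Let $s\ge1$ and $t\ge s+3$. Exactly three elements of $\cI_t$ have $s$-type $(0,0)$. They are good, and for each sign $\eps$ the least value of $v_\eps$ on them is $Y_s(2^t;0)$.
\end{lemma}
\begin{proof}
Let $\theta\in\cI_{s+3}$ have $s$-type $(0,0)$. By \eqref{eq:type} its weight is $N_s=3$, so its halves are distinct. By \eqref{eq:rec} and Lemma \ref{lem:E}, $E_{s-1}$ vanishes on both halves. That is, both satisfy $d=(s-1)w+2$. In particular neither is trivial, so $\theta=u_{s+2}\vee\psi$ with $w(\psi)=2$ and $d(\psi)=2s$.

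If $\psi=\one_{s+1}\vee\rho$, then $w(\rho)=2$ and $d(\rho)=2s-1$. So $E_{s-1}(\rho)=0$ and $\rho\ne u_{s+1}$, against Lemma \ref{lem:E}. Hence both halves of $\psi$ have weight $1$, and $d(\psi)=2s$ forces
$$\psi\in\{u_{s+1}^+,\ u_{s+1}^-,\ u_{s+1}\vee u'_{s+1}\}.$$
Conversely, these three choices give good characters of $s$-type $(0,0)$. On them $v_\eps$ takes the values $0,0,1$, in some order.

For $t\ge s+4$, a character has $s$-type $(0,0)$ if and only if its halves are distinct and of $s$-type $(0,0)$, by \eqref{eq:rec} and Lemma \ref{lem:E}. So there are three such characters at each level, all good, and the triple of values of $v_\eps$ changes by $(a,b,c)\mapsto(b+c,a+c,a+b)$. At level $t=s+3+j$ these values have sum $2^j$ and differ by at most $1$. The least is $\lfloor2^j/3\rfloor=\sum_{i\ge1}\lfloor2^{j-2i}\rfloor=Y_s(2^t;0)$.
\end{proof}

\begin{proposition}\label{prop:ineq}
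For $s\ge1$, $\eps\in\{+,-\}$ and $\theta\in\cI_t$ we have $v_\eps(\theta)\ge Y_s(2^t;\Delta_s(\theta))$.
\end{proposition}
\begin{proof}
The right-hand side is $0$ for $t\le s+4$. Let $t\ge s+5$ and argue by induction. Put $q=\Delta_s(\theta)$. If $q=0$, we use Lemmas \ref{lem:E} and \ref{lem:three}. Let $q\ge1$, and let $q_1,q_2$ be the values of $\Delta_s$ on the halves of $\theta$. By \eqref{eq:rec}, $q\ge q_1+q_2$. For every $g$ we therefore have
\begin{equation}\label{eq:term}
(\lfloor2^{t-g}\rfloor-q)_+\le(\lfloor2^{t-1-g}\rfloor-q_1)_++(\lfloor2^{t-1-g}\rfloor-q_2)_+ .
\end{equation}
Indeed, for $g<t$ this follows from $(a+b)_+\le(a)_++(b)_+$, and for $g\ge t$ the left-hand side is $0$. Summing over $g=s+5,s+7,\ldots$ and using the inductive hypothesis, we obtain $Y_s(2^t;q)\le Y_s(2^{t-1};q_1)+Y_s(2^{t-1};q_2)\le v_\eps(\theta)$.
\end{proof}

We now show that this bound is attained. For fixed $s\ge1$ and $\eps$, and for $i,j\ge0$, let $\cT_n(i,j)$ be the set of good $\theta\in\Irr(P_n)$ of $s$-type $(i,j)$ such that $v_\eps(\theta)\le Y_s(n;i+j)$.

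\begin{proposition}\label{prop:build}
If $i+j\le\lfloor2^{t-s-3}\rfloor$, then $\cT_{2^t}(i,j)\ne\emptyset$. The sets $\cT_{2^{s+1}}(1,0)$ and $\cT_{2^{s+2}}(0,1)$ are also non-empty.
\end{proposition}
\begin{proof}
For $t\le s$ we have $\one_t\in\cT_{2^t}(0,0)$. Let $\delta$ be the sign opposite to $\eps$ and consider the following characters.
$$\begin{array}{c|l|c|c|c}
t&\text{characters}&w&d&s\text{-type}\\ \hline
s+1&\one_{s+1}&0&0&(1,0)\\
&u_{s+1}&1&s&(0,0)\\ \hline
s+2&u_{s+2}&1&s+1&(0,0)\\
&\beta=u_{s+1}\vee u'_{s+1},\quad\beta'=u_{s+1}^\delta&2&2s&(0,1)\\
&\gamma=u_{s+1}\vee u_s^\delta&3&3s-1&(0,2)\\ \hline
s+3&u_{s+3}&1&s+2&(2,0)\\
&\xi=u_{s+2}\vee u'_{s+2},\quad\xi'=u_{s+2}^\delta&2&2s+2&(1,0)\\
&\pi=u_{s+2}\vee\beta,\quad\pi'=u_{s+2}\vee\beta'&3&3s+2&(0,0)\\
&\eta=\beta\vee\beta',\quad\eta'=u_{s+2}\vee\gamma&4&4s+1&(0,1)\\
&\zeta=\beta\vee\gamma&5&5s&(0,2)
\end{array}$$
All are plain with $v_\eps=0$, and all except $\beta'$ and $\xi'$ are good. This proves the proposition for $t\le s+3$. For $t\ge s+4$, Lemma \ref{lem:three} covers $(i,j)=(0,0)$, and we prove by induction on $t$ that
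$$|\cT_{2^t}(i,j)|\ge3\qquad\text{whenever }1\le i+j\le2^{t-s-3}.$$

Let $t=s+4$. Choosing halves from two different pairs among $\{\pi,\pi'\}$, $\{\xi,\xi'\}$ and $\{\eta,\eta'\}$ gives four characters of each of the types $(1,0)$, $(0,1)$ and $(1,1)$. For type $(2,0)$ we take $\xi\vee\xi'$, $u_{s+3}\vee\pi$ and $u_{s+3}\vee\pi'$. For type $(0,2)$ we take $\eta\vee\eta'$, $\zeta\vee\pi$ and $\zeta\vee\pi'$.

Let $t\ge s+5$ and $q=i+j$. Write $(i,j)=(i_1,j_1)+(i_2,j_2)$ with non-negative entries, where $q_1=i_1+j_1=\lceil q/2\rceil$ and $q_2=i_2+j_2=\lfloor q/2\rfloor$. No integer lies strictly between $q_2$ and $q_1$, so \eqref{eq:term} is an equality for every $g$. Hence $\phi\vee\psi\in\cT_{2^t}(i,j)$ for all distinct $\phi\in\cT_{2^{t-1}}(i_1,j_1)$ and $\psi\in\cT_{2^{t-1}}(i_2,j_2)$. The first of these two sets has at least three elements, and the second is non-empty. They are equal or disjoint, and in either case we obtain at least three characters.
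\end{proof}

For $\lambda\in\cP(n)$ let $M(\lambda)$ be the set of constituents of $\lambda$ of degree $2^{\alpha_n}$.

\begin{proposition}\label{prop:bulk2}
Let $t\ge3$ and $\lambda\in\cB_{2^t}(3\cdot2^{t-2})$. Then $|M(\lambda)|\ge2$, and $|M(\lambda)|\ge3$ unless $\lambda\in\{(4,4),(2^4)\}$.
\end{proposition}
\begin{proof}
Let $t=3$, so that $\alpha_8=2$. We may assume that $\lambda$ is wide. Then $\lambda$ is one of
\begin{gather*}
(6,2),\ (6,1,1),\ (5,3),\ (5,2,1),\ (4,3,1);\\
(5,1^3),\ (4,2,1,1);\qquad(4,2,2),\ (3,3,2);\qquad(4,4).
\end{gather*}
We have $F(\one_2)=\sch_4+\sch_{22}$, $F(u_2')=\sch_{31}$ and $F(u_2)=\hh_2\ee_2=\sch_{31}+\sch_{211}$. All ten partitions occur in
$$\sch_{31}^2=\sch_{62}+\sch_{611}+\sch_{53}+2\sch_{521}+\sch_{5111}+\sch_{44}+2\sch_{431}+\sch_{422}+\sch_{4211}+\sch_{332}+\sch_{3311}.$$
So $M(\lambda)$ contains $u_2\vee u_2'$ and at least one of $u_2^+,u_2^-$. The first five partitions occur in $\sch_4\sch_{31}$, the next two in $\sch_4\sch_{211}$, and the next two in $\sch_{22}\sch_{31}$. So $\one_2\vee u_2\in M(\lambda)$ if $\lambda\ne(4,4)$.

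Let $t\ge4$. We claim that there are $\mu,\nu\in\cB_{2^{t-1}}(3\cdot2^{t-3})$ with
\begin{equation}\label{eq:munu}
c^\lambda_{\mu\nu}\ne0,\qquad|M(\mu)|\ge3,\qquad|M(\nu)|\ge2 .
\end{equation}
Lemma \ref{lem:star} and induction provide these, unless $t=4$ and both partitions given by the lemma lie in $\{(4,4),(2^4)\}$. In that case, after conjugating, we may assume that one of them is $(4,4)$. By (LR1), $\lambda\supseteq(4,4)$, $\lambda_1\le8$ and $l(\lambda)\le6$. If $\lambda=(8,8)$, we take $\mu=\nu=(5,3)$ instead. Otherwise $\lambda$ contains $\mu=(4,3,1)$, and $\lambda/\mu$ has at most six rows, each of length at most $5$. Then (LR2) supplies $\nu$, and the claim is proved.

Since $\alpha_{2^t}=2\alpha_{2^{t-1}}+1$, we have $\phi\vee\psi\in M(\lambda)$ for all distinct $\phi\in M(\mu)$ and $\psi\in M(\nu)$. Sets of sizes $3$ and $2$ with $c\le2$ common elements give $6-c-\binom c2\ge3$ such unordered pairs.
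\end{proof}

\section{Arbitrary natural numbers}

We now extend the three propositions of the previous section to all $n$ and deduce the main theorem.

\begin{proposition}\label{prop:upper}
For every $\lambda\in\cP(n)$ we have $\partial(\lambda)\le\Phi_n(x(\lambda),y(\lambda))$.
\end{proposition}
\begin{proof}
Let $\theta$ be a constituent of $\lambda$. Choose $\eps$ with $y_\eps(\lambda)=y(\lambda)$, and put $w=w(\theta)$ and $v=v_\eps(\theta)$. Let $s\ge1$ be least with $n_{s+2}\le w$. By Lemma \ref{lem:E}, both entries of the $s$-type of $\theta$ are non-negative. By Proposition \ref{prop:ineq}, \eqref{eq:add} and the subadditivity of $(\cdot)_+$,
$$v\ge\sum_{t\in\Bin(n)}Y_s(2^t;\Delta_s(\theta_t))\ge Y_s(n;\Delta_s(\theta)).$$
So $\Delta_s(\theta)\ge r_s(v)$. With $m$ as in \eqref{eq:type}, we have shown that $m\le N_s$, $m\le w$ and $N_s+w-2m\ge r_s(v)$. Thus $m\le m_s(w,v)$, and $d(\theta)\le\Phi_n(w,v)$ by Lemma \ref{lem:Phi}(ii). Lemmas \ref{lem:lead}(i), \ref{lem:second} and \ref{lem:Phi}(iii) complete the proof.
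\end{proof}

\begin{proposition}\label{prop:buildn}
Fix $s\ge1$ and $\eps$, and let $i,j\ge0$. Then $\cT_n(i,j)\ne\emptyset$ in each of the following cases:
\begin{itemize}
\item[(a)] $i+j\le n_{s+3}$;
\item[(b)] $j=0$ and $i\le N_s-n_{s+2}$;
\item[(c)] $i=0$ and $j\le n_{s+1}-N_s$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Put $q=i+j$ and choose $h\in\{s+3,s+5,\ldots\}$ with $n_{h+2}\le q\le n_h$. By \eqref{eq:add} we can write $q=\sum_{t\in\Bin(n)}q_t$ with $\lfloor2^{t-h-2}\rfloor\le q_t\le\lfloor2^{t-h}\rfloor$. For each $g\in\{s+5,s+7,\ldots\}$, the numbers $\lfloor2^{t-g}\rfloor-q_t$ are all non-negative if $g\le h$ and all non-positive if $g\ge h+2$. Hence $Y_s(n;q)=\sum_tY_s(2^t;q_t)$. Write $(i,j)=\sum_t(i_t,j_t)$ with $i_t,j_t\ge0$ and $i_t+j_t=q_t$. By Proposition \ref{prop:build} there are $\theta_t\in\cT_{2^t}(i_t,j_t)$, and their product lies in $\cT_n(i,j)$.

(b) The number $N_s-n_{s+2}$ equals $n_{s+3}+1$ if $s+1\in\Bin(n)$, and equals $n_{s+3}$ otherwise. By (a) we may assume that $s+1\in\Bin(n)$ and $i=n_{s+3}+1$. In the character built above for $(n_{s+3},0)$, the factor $\theta_{s+1}$ has type $(0,0)$. Replacing it by an element of $\cT_{2^{s+1}}(1,0)$ gives a good character of type $(i,0)$ with $v_\eps=0$.

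(c) The number $n_{s+1}-N_s$ equals $n_{s+3}+1$ if $s+2\in\Bin(n)$, and equals $n_{s+3}$ otherwise. We argue as in (b), starting from $(0,n_{s+3})$ and replacing $\theta_{s+2}$ by an element of $\cT_{2^{s+2}}(0,1)$.
\end{proof}

\begin{proposition}\label{prop:bulk}
If $\lambda\in\cB_n(n-n_2)$ and $\lambda\ne(2,2)$, then $M(\lambda)\ne\emptyset$.
\end{proposition}
\begin{proof}
Suppose that $2\notin\Bin(n)$. By \eqref{eq:add} and repeated use of Lemma \ref{lem:star}, $\sch_\lambda$ occurs in $\prod_{t\in\Bin(n)}\sch_{\mu^t}$ for some $\mu^t\in\cB_{2^t}(2^t-\lfloor2^{t-2}\rfloor)$. Each $M(\mu^t)$ is non-empty, trivially for $t\le1$ and by Proposition \ref{prop:bulk2} for $t\ge3$. As $\alpha_n=\sum_t\alpha_{2^t}$, the result follows.

Suppose that $2\in\Bin(n)$. If $n=4$, then $u_2\in M(\lambda)$. If $n>4$, then $n\ge2n_2+3$. Since $\lambda\in\cR_n(n_2,n_2)$, we can apply Lemma \ref{lem:strip}(i) and then its conjugate version. We find $\mu\in\cR_{n-4}(n_2-1,n_2-1)$ such that $\sch_\lambda$ occurs in $\ee_2\hh_2\sch_\mu=F(u_2)\sch_\mu$. By the first case there is some $\theta\in M(\mu)$, and $u_2\times\theta\in M(\lambda)$.
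\end{proof}

We can now determine all the sets $\Omega_n^k$. The partition $(2,2)$, which is excluded below, has only linear constituents.

\begin{theorem}\label{thm:main}
Let $\lambda\ne(2,2)$ be a partition of $n$ with $\lambda_1\ge l(\lambda)$. Then $(\chi^\lambda)_{P_n}$ has an irreducible constituent of degree $2^k$ if and only if
$$0\le k\le\Phi_n(x(\lambda),y(\lambda)).$$
The restriction of $\chi^{\lambda'}$ has the same set of constituent degrees.
\end{theorem}
\begin{proof}
Put $x=x(\lambda)$ and $y=y(\lambda)$. By Propositions \ref{prop:interval} and \ref{prop:upper}, it suffices to find a constituent $\theta$ with $d(\theta)=\Phi_n(x,y)$. This is trivial for $x=0$. For $x\ge n_2$ it follows from Lemma \ref{lem:Phi}(i) and Proposition \ref{prop:bulk}.

Let $0<x<n_2$, and let $s\ge1$ be least with $n_{s+2}\le x$. Then $x\le n_{s+1}$. Choose $\eps$ with $y_\eps(\lambda)=y$ and put
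$$r=r_s(y),\qquad m=m_s(x,y),\qquad i=N_s-m,\qquad j=x-m .$$
Then $i,j\ge0$ and $i+j\ge r$. If $j=0$, then $i=N_s-x\le N_s-n_{s+2}$. If $i=0$, then $j=x-N_s\le n_{s+1}-N_s$. If both are positive, then $m=\lfloor(x+N_s-r)/2\rfloor$, so $2\le i+j\le r+1$ and therefore $i+j\le2r\le2n_{s+5}\le n_{s+3}$. In every case Proposition \ref{prop:buildn} gives some $\theta\in\cT_n(i,j)$.

By \eqref{eq:type} and Lemma \ref{lem:Phi}(ii) we have $w(\theta)=x$ and $d(\theta)=\Phi_n(x,y)$. Moreover
$$v_\eps(\theta)\le Y_s(n;i+j)\le Y_s(n;r)\le y_\eps(\lambda).$$
Let $\delta$ be the opposite sign. Since $\theta$ is good and non-trivial, $2v_-(\theta)+2v_+(\theta)<x$. Since $\lambda_2+l(\bar\lambda)\le x+1$, we have $y_-(\lambda)+y_+(\lambda)\ge x-1$. Hence $v_\delta(\theta)\le(x-1)/2\le y_\delta(\lambda)$.

We have shown that $\bar\lambda\in\cR_x(v_-(\theta),v_+(\theta))$. By Lemma \ref{lem:strip}(ii), $\sch_{\bar\lambda}$ occurs in $G(\theta)$. By Lemma \ref{lem:lead}(ii), $\theta$ is a constituent of $\lambda$.
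\end{proof}

Our first corollary says how much of the description by boxes in \cite{GV1} survives at the prime $2$. Let $D(x)=\sum_{s\ge1}\min\{x,N_s\}$.

\begin{corollary}\label{cor:box}
Let $n\ne4$ and $k\in[1,\alpha_n]$, and let $x_0$ be least with $D(x_0)\ge k$. Then $\cB_n(n-x_0)$ is the smallest box containing $\Omega_n^k$. The two sets are equal if and only if
$$|x_0-N_s|+2(D(x_0)-k)\ge n_{s+5}\qquad\text{for all }s\ge1.$$
In particular, for $n\neq 4$, the sets $\Omega_n^0,\ldots,\Omega_n^{\alpha_n}$ are all boxes if and only if $n\le63$.
\end{corollary}
\begin{proof}
By definition,
$$m_s(x,y)=\min\{x,N_s\}-\left\lceil\tfrac12\big(r_s(y)-|x-N_s|\big)_+\right\rceil .$$
So $\Phi_n(x,y)\le D(x)$, and $\Omega_n^k\subseteq\cB_n(n-x_0)$. By Lemma \ref{lem:Phi}(i), the subtracted term vanishes unless $n_{s+2}<x<n_{s+1}$, so it is non-zero for at most one $s$.

By \eqref{eq:window} the sequence $N_s$ is non-increasing, so $1\le x_0\le N_1\le n/4$. Taking $\bar\lambda$ to be a hook, we find a wide $\lambda$ with $x(\lambda)=x_0$ and $y(\lambda)=y_0:=\lfloor(x_0-1)/2\rfloor$. Suppose that $r_s(y_0)>|x_0-N_s|$ for some $s$. Then \eqref{eq:window} gives $x_0>N_s-n_{s+5}\ge11n_{s+5}$. So $y_0\ge5n_{s+5}\ge Y_s(n;0)$ and $r_s(y_0)=0$, a contradiction. Hence $\partial(\lambda)=D(x_0)\geq k$, and no smaller box contains $\Omega_n^k$.

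By Lemma \ref{lem:Phi}(iii), and by considering $(n-x_0,x_0)$, equality holds if and only if $\Phi_n(x_0,0)\ge k$. As $r_s(0)=n_{s+5}$, this is the stated condition. It always holds if $n\le63$. If $n\ge64$ and $k=\alpha_n$, then $x_0=N_1$ and $D(x_0)=k$, so it fails for $s=1$.
\end{proof}

\begin{corollary}\label{cor:top}
A wide partition $\lambda\ne(2,2)$ of $n$ has constituents of all the degrees $1,2,\ldots,2^{\alpha_n}$ if and only if
$$x(\lambda)\ge N_1\qquad\text{and}\qquad y(\lambda)\ge\sum_{i\ge3}\left(\left\lfloor\frac n{4^i}\right\rfloor+N_1-x(\lambda)\right)_+ .$$
The proportion of partitions of $n$ with constituents of all these degrees tends to $1$ as $n\to\infty$.
\end{corollary}
\begin{proof}
We have $\Phi_n(x,y)=\alpha_n$ if and only if $m_s(x,y)=N_s$ for all $s$. For $s=1$ this means $x-N_1\ge r_1(y)$, which is the stated condition. It implies $x\ge n_3$, so the equalities for $s\ge2$ follow from Lemma \ref{lem:Phi}(i). By a theorem of Erd\H{o}s and Lehner \cite{EL}, almost all $\lambda\in\cP(n)$ have $\lambda_1$ and $l(\lambda)$ of order $\sqrt n\log n$. The last statement now follows from Proposition \ref{prop:bulk}.
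\end{proof}

\begin{example}
For $n=64$ we have $N_1=12$ and $\alpha_{64}=23$, and
$$\Omega_{64}^{23}=\cB_{64}(52)\smallsetminus\{(52,12),\ (52,1^{12}),\ (2^{12},1^{40}),\ (13,1^{51})\}.$$
For $n=256$ we have $N_1=48$ and $\alpha_{256}=95$. Here $Y_1(256;r)=5,3,2,1,0$ for $r=0,1,2,3,4$. The resulting values of $\partial(\lambda)$ near $x=48$ are given in Table \ref{table:256}.
\end{example}

\begin{table}[ht]
\caption{The value of $\partial(\lambda)$ for wide partitions $\lambda$ of $256$.}\label{table:256}
\centering
\begin{tabular}{c||c|c|c|c|c|c|c|c|c}
$x(\lambda)$&44&45&46&47&48&49&50&51&$\ge52$\\ \hline
$y(\lambda)=0$&91&91&92&92&93&93&94&94&95\\
$y(\lambda)=1$&91&92&92&93&93&94&94&95&95\\
$y(\lambda)=2$&91&92&93&93&94&94&95&95&95\\
$y(\lambda)=3,4$&91&92&93&94&94&95&95&95&95\\
$y(\lambda)\ge5$&91&92&93&94&95&95&95&95&95
\end{tabular}
\end{table}

\section{Alternating groups}

The group $Q_n=P_n\cap\fA_n$ is a Sylow $2$-subgroup of $\fA_n$. For $n\ge2$ and $\theta\in\Irr(P_n)$ put $\theta^*=\theta\cdot\sgn$, and say that $\theta$ \emph{splits} if $\theta^*=\theta$. By Clifford theory, $\theta_{Q_n}$ is a sum of two irreducible characters of equal degree if $\theta$ splits, and it is irreducible otherwise. Linear characters do not split. A character with a non-split factor $\theta_t$, where $t\geq 1$, does not split. Since $(\phi\vee\psi)^*=\phi^*\vee\psi^*$,
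\begin{equation}\label{eq:nonsplit}
\phi\vee\psi\ \text{does not split if}\ \phi^*\notin\{\phi,\psi\}.
\end{equation}

\begin{lemma}\label{lem:alt}
Let $t\ge3$ and $\lambda\in\cP(2^t)$.
\begin{itemize}
\item[(i)] For each $k\in[0,\partial(\lambda)]$ with $k\ne1$, $\lambda$ has a non-split constituent of degree $2^k$.
\item[(ii)] If $\partial(\lambda)\ge1$, then $(\chi^\lambda)_{Q_{2^t}}$ has an irreducible constituent of degree $2$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\lambda$ is wide. For every $t\ge1$ and $\theta\in\cI_t$ we have $w(\theta)+w(\theta^*)\ge2^{t-1}$: this is clear for $t=1$, and it passes from the halves of $\theta$ to $\theta$. So a split character has weight at least $2^{t-2}$. If $x(\lambda)<2^{t-2}$, then no constituent splits by Lemma \ref{lem:lead}(i), and Proposition \ref{prop:interval} gives both statements. Hence we assume that $\lambda\in\cB_{2^t}(3\cdot2^{t-2})$, so that $\partial(\lambda)=\alpha_{2^t}$.

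(i) We use induction on $t$. The case $k=0$ is clear. For $t=3$ and $k=2$, the constituent $u_2'\vee u_2$ found in Proposition \ref{prop:bulk2} does not split, by \eqref{eq:nonsplit}. Let $t\ge4$. If $k=\partial(\lambda)$, take $\mu,\nu$ as in \eqref{eq:munu}. Choose a non-split $\phi\in M(\nu)$ and some $\psi\in M(\mu)\smallsetminus\{\phi,\phi^*\}$, and apply \eqref{eq:nonsplit}. If $2\le k<\partial(\lambda)$, take $i\ne j$ as in the proof of Proposition \ref{prop:interval}. One of them, say $i$, is not $1$. So $\phi$ can be chosen non-split there, and \eqref{eq:nonsplit} applies because $d(\phi)\ne d(\psi)$.

(ii) Let $t=3$. We saw in Proposition \ref{prop:bulk2} that one of $u_2^\pm$ is a constituent of $\lambda$. The sign character of $P_8$ is $(\sgn_{P_4})^+$, and $u_2^*=u_2$. So both $u_2^+$ and $u_2^-$ split, into characters of degree $2$.

Let $t\ge4$ and $m=2^{t-1}$. By \eqref{eq:nonsplit} it suffices to find $\mu,\nu\in\cP(m)$ with $c^\lambda_{\mu\nu}\ne0$, having linear constituents $\phi$ and $\psi$ such that $\phi\notin\{\psi,\psi^*\}$. If $\lambda=(2m-x,1^x)$, then $2\le x<m$. We take $\mu=(m)$ and $\nu=(m-x+1,1^{x-1})$, and use Theorem \ref{thm:known}(iii).

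If $\lambda$ is not a hook, it is enough to find a non-hook $\mu\subseteq\lambda$ of size $m$ that is not an exception in Theorem \ref{thm:known}(iv). For $m=8$ we take $(6,2)$ if $\lambda_1\ge6$. Otherwise $\lambda\in\cB_{16}(5)$, and we take $(4,3,1)$. For $m\ge16$ we start from any non-hook $\mu\subseteq\lambda$ of size $m$. If it is the exception $(m/2,2,1^{m/2-2})$, we add to it one cell of $\lambda/\mu$ so as to obtain a partition. At least one of the cells $(1,m/2)$ and $(m/2,1)$ is still removable, and removing it gives a suitable partition.
\end{proof}

\begin{theorem}\label{thm:alt}
Let $n\ge6$, let $\lambda\in\cP(n)$ be wide, and let $\chi$ be an irreducible constituent of $(\chi^\lambda)_{\fA_n}$. Then $\chi_{Q_n}$ has an irreducible constituent of degree $2^k$ if and only if $0\le k\le\Phi_n(x(\lambda),y(\lambda))$.
\end{theorem}
\begin{proof}
The irreducible constituents of $(\chi^\lambda)_{\fA_n}$ are conjugate under $P_n$, which normalises $Q_n$. So we may replace $\chi$ by $\chi^\lambda$. No degree larger than $2^{\partial(\lambda)}$ can occur. By Theorem \ref{thm:main} it remains to realise each $k\in[0,\partial(\lambda)]$. For $n=6,7$ no character splits, because of the factor $P_2$.

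Let $n\ge8$, take partitions $\mu^t$ as at the end of the proof of Proposition \ref{prop:interval}, and let $a=\max\Bin(n)\ge3$. By Theorem \ref{thm:main}, $\partial(\mu^a)$ is either $0$ or at least $\Phi_{2^a}(1,0)=a-1\ge2$.

If $k\ne1$, then $k_a=\min\{k,\partial(\mu^a)\}\ne1$. By Lemma \ref{lem:alt}(i), $\mu^a$ has a non-split constituent of degree $2^{k_a}$. By Proposition \ref{prop:interval} we can choose constituents of the other $\mu^t$ so that the product has degree $2^k$. This product does not split.

Let $k=1$. If $\Bin(n)$ has at least two positive elements, then a constituent of degree $2$ has a linear factor $\theta_t$ with $t\ge1$, so it does not split. Otherwise $Q_n=Q_{2^a}$, and we apply Lemma \ref{lem:alt}(ii) to $\mu^a$.
\end{proof}

The group $Q_n$ is abelian for $n\le5$, so Theorem \ref{thm:alt} settles the problem for all alternating groups.

\end{document}
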